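# Elementary proofs of the quasi-classical limit for Pauli–Fierz Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correggi, Falconi and Olivieri stated that the Pauli–Fierz Hamiltonian, averaged over a quasi-classical field state, converges in norm resolvent sense to a magnetic Schrödinger operator, and that its ground state energy converges. The first statement is false as printed. We give a short proof of a corrected version, and counterexamples showing that the corrections are needed. We prove the second statement in full, with a rate. Neither proof uses infinite-dimensional semiclassical analysis.

## 1. Known results and what is new

We follow the numbering of the arXiv version of [1].

**The effective Hamiltonian.** The main theorem, [1, Theorem 1.1], concerns field states $\Psi_\varepsilon$ with a Wigner measure $\mu$ and with $\langle d\Gamma(\omega)^\delta\rangle\le C$ for some $\delta\ge1$. It asserts that the averaged Hamiltonians converge in norm resolvent sense. Its proof rests on a convergence theorem for Wick quantizations of compact symbols, adapted from Ammari and Nier [4], and on Sobolev estimates.

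The closest later result I know is due to Breteaux, Correggi, Falconi and Faupin [3]. They treat one particle in $\mathbb R^3$ under a second-order moment bound. Using Wigner measure theory and $\Gamma$-convergence, they obtain strong resolvent convergence, and norm resolvent convergence for confining potentials. They also allow point charges, which are not considered in [1] or here.

**The ground state energy.** Its convergence is [1, Theorem 1.9]. The authors later noted that their argument was incomplete, and gave a new proof in [2] using their theory of quasi-classical Wigner measures. The energy theorem there states no rate.

**What is new.**

1. *Theorem 1.1 of [1] cannot be proved as printed.* Without confinement it fails for every $\delta$. For $\delta=1$ it fails even with confinement (Section 4).
2. Under the hypotheses of [1], Theorem A bounds the limiting norm distance between the resolvents by the square root of the field energy lost in the limit. This gives the convergence claimed in [1], with $\delta=1$ and no confinement, whenever no energy is lost. In [1, Corollary A.5] that condition is mistakenly asserted to be automatic. Theorem A also describes what happens when energy is lost. The proof uses Lévy's continuity theorem on $\mathbb R$, Bessel's inequality and one resolvent identity.
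3. Theorem B proves [1, Theorem 1.9] at full strength, under weaker hypotheses and with a power rate. The proof uses no Wigner measures and no compactness argument.

No result of [1–3] is used. The principle that absence of loss strengthens convergence appears, for the number operator, in [5]. The plan for Theorem B is that of Lieb and Thomas for the polaron [6]: localize, keep finitely many modes, and use coherent states as in [7, 8]. The additions here are to localize in the field energy too, and to select the modes by a Schmidt decomposition.

## 2. Setting and results

### The field

Let $\mathfrak h=L^2(K,\nu)$ be separable, with polarizations included in $K$, and let $\omega>0$ a.e. Put
$$\mathfrak h_\pm=L^2(K,\omega^{\pm1}d\nu),\qquad \mathfrak k=\mathfrak h\cap\mathfrak h_- ,$$
and write $\|\cdot\|_\pm$ for the norms of $\mathfrak h_\pm$. The bracket $\langle f,z\rangle=\int\bar fz\,d\nu$ also denotes the duality between $\mathfrak h_-$ and $\mathfrak h_+$.

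On the bosonic Fock space $\mathcal F$ over $\mathfrak h$, for $0<\varepsilon<1$, let
$$[a(f),a^*(g)]=\varepsilon\langle f,g\rangle,\qquad \varphi(f)=a(f)+a^*(f),\qquad T=d\Gamma(\omega)=\int\omega\,a^*a\,d\nu .$$
If $e_k\in\mathfrak k$ are orthonormal in $\mathfrak h_-$, Bessel's inequality says that $\sum_k|e_k\rangle\langle e_k|\le\omega$. Its second quantization is
$$\sum_k\|a(e_k)\Theta\|^2\le\|T^{1/2}\Theta\|^2. \tag{1}$$
Together with the commutation relation, this gives, for $f\in\mathfrak k$,
$$\|\varphi(f)\Theta\|\le2\|a(f)\Theta\|+\sqrt\varepsilon\,\|f\|\|\Theta\|,\qquad \|a(f)\Theta\|\le\|f\|_-\|T^{1/2}\Theta\|. \tag{2}$$

### The Hamiltonian

Let $\Omega\subset\mathbb R^n$ be open and nonempty, and let $p_j=-i\partial_j$. Let $\sigma_1,\dots,\sigma_n$ be Hermitian matrices on a finite-dimensional spin space $\mathbb S$. We assume throughout:

* The couplings $\lambda_j,b_j$, $1\le j\le n$, belong to $L^\infty(\Omega;\mathfrak k)$.
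* $V=V_++U$, where $0\le V_+\in L^1_{\rm loc}(\Omega)$ and $U$ is real and form-small. That is, $|\int U|u|^2|\le\alpha\|\nabla u\|^2+C\|u\|^2$ on $H_0^1(\Omega)$, with $\alpha<1$.

This contains the model of [1], with $\Omega=\Lambda^N$ and $n=dN$. The assumption $\omega^{1/2}\lambda\in L^\infty(\Omega;\mathfrak h)$ made there is not needed.

Let $h=-\Delta_D+V$ be the form sum on $L^2(\Omega;\mathbb S)$. Its form domain is
$$\mathcal D_0=\{u\in H_0^1:V_+^{1/2}u\in L^2\}.$$
The Pauli–Fierz Hamiltonian is given by the form
$$q_\varepsilon[\Psi]=\sum_j\|(p_j-\varphi(\lambda_j))\Psi\|^2+\Big\langle\Psi,\Big(V+T-\sum_j\sigma_j\varphi(b_j)\Big)\Psi\Big\rangle$$
on
$$\mathcal D=\{\Psi\in H_0^1(\Omega;\mathbb S\otimes\mathcal F):V_+^{1/2}\Psi,\ T^{1/2}\Psi\in L^2\}.$$
Both domains carry their natural Hilbert norms. Constants $c,C>0$ never depend on $\varepsilon$.

### The effective Hamiltonians

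Let $\Psi_\varepsilon\in\mathcal F$ be unit vectors and let $\mu$ be a probability measure on $\mathfrak h_+$. Along a sequence $\varepsilon\to0$, assume
$$\sup_\varepsilon\langle\Psi_\varepsilon,T^\delta\Psi_\varepsilon\rangle<\infty\quad\text{for some }\delta\ge1, \tag{3}$$
$$\langle\Psi_\varepsilon,e^{i\varphi(f)}\Psi_\varepsilon\rangle\to\int e^{2i\operatorname{Re}\langle f,z\rangle}d\mu(z)\quad\text{for all }f\in\mathfrak k. \tag{4}$$
Condition (3) is (A3) of [1], and (4) is part of the hypothesis $\Psi_\varepsilon\to\mu$ there. Define
$$m_\varepsilon(f)=\langle\Psi_\varepsilon,\varphi(f)\Psi_\varepsilon\rangle,\qquad s_\varepsilon(f)=\|\varphi(f)\Psi_\varepsilon\|,\qquad c_\varepsilon=\langle\Psi_\varepsilon,T\Psi_\varepsilon\rangle,$$
$$m_\mu(f)=\int2\operatorname{Re}\langle f,z\rangle\,d\mu,\qquad s_\mu(f)=\|2\operatorname{Re}\langle f,\cdot\rangle\|_{L^2(\mu)},\qquad c_\mu=\int\|z\|_+^2\,d\mu .$$
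For $\bullet\in\{\varepsilon,\mu\}$, set
$$A_{\bullet,j}(x)=m_\bullet(\lambda_j(x)),\qquad B_{\bullet,j}(x)=m_\bullet(b_j(x)),\qquad S_\bullet(x)=\sum_js_\bullet(\lambda_j(x))^2,$$
and define the forms
$$\mathcal H_\bullet=h-p\cdot A_\bullet-A_\bullet\cdot p+S_\bullet-\sigma\cdot B_\bullet\qquad\text{on }\mathcal D_0 .$$
These are the two operators of [1]. Indeed,
$$\mathcal H_\varepsilon[u]=q_\varepsilon[u\otimes\Psi_\varepsilon]-c_\varepsilon\|u\|^2,\qquad \mathcal H_\mu=(p-A_\mu)^2-\sigma\cdot B_\mu+(S_\mu-|A_\mu|^2)+V .$$

**Theorem A.** *Assume (3) and (4).*

**(a)** *The forms $\mathcal H_\varepsilon$ and $\mathcal H_\mu$ are closed on $\mathcal D_0$ and uniformly bounded below. In the Coulomb gauge, $\sum_j\partial_j\lambda_j=0$, the associated self-adjoint operators have domain $D(h)$.*

**(b)** *The lost energy $\eta=\limsup c_\varepsilon-c_\mu$ is nonnegative, and for a fixed large $\xi$,*
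$$\limsup_{\varepsilon\to0}\big\|(\mathcal H_\varepsilon+\xi)^{-1}-(\mathcal H_\mu+\xi)^{-1}\big\|\le C\sqrt\eta .$$
*In particular, $c_\varepsilon\to c_\mu$ implies norm resolvent convergence.*

**(c)** *If $\delta>1$, then $\mathcal H_\varepsilon\to\mathcal H_\mu$ in strong resolvent sense, whatever $\eta$ is. If $h$ has compact resolvent, the convergence is in norm resolvent sense.*

**(d)** *If $\delta=1$, every subsequence has a further subsequence along which the conclusions of (c) hold with limit $\mathcal H_\mu+Z$, for some $0\le Z\in L^\infty(\Omega)$.*

### The ground state energy

For $z\in\mathfrak h_+$ and $u\in\mathcal D_0$, let $\mathcal E_z[u]$ be obtained from $q_\varepsilon$ by replacing $\varphi(f)$ with $2\operatorname{Re}\langle f,z\rangle$ and $T$ with $\|z\|_+^2$. Put
$$E_\varepsilon=\inf_{\|\Psi\|=1}q_\varepsilon[\Psi],\qquad E_{\rm cl}=\inf_{z,\ \|u\|=1}\mathcal E_z[u].$$
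We have $\mathcal H_\mu[u]+c_\mu\|u\|^2=\int\mathcal E_z[u]\,d\mu$ whenever $c_\mu<\infty$. Since point masses are allowed,
$$E_{\rm cl}=\inf_{\mu:\,c_\mu<\infty}\big(\inf\operatorname{spec}\mathcal H_\mu+c_\mu\big).$$
This is the limit claimed in [1, Theorem 1.9].

**Theorem B.** *The energy $E_{\rm cl}$ is finite, and for $0<\varepsilon<1$,*
$$E_{\rm cl}-C\varepsilon^{2/(3n+8)}\le E_\varepsilon\le E_{\rm cl}+C\varepsilon .$$

## 3. Proof of Theorem A

The coefficients of $\mathcal H_\varepsilon$ are built from first and second moments of single self-adjoint operators $\varphi(f)$. Their convergence is therefore a question about probability measures on the real line.

**Lemma.** *Assume (3) and (4).*

(i) *For each $f\in\mathfrak k$, $m_\varepsilon(f)\to m_\mu(f)$ and $\liminf s_\varepsilon(f)\ge s_\mu(f)$.*

(ii) *If $\delta>1$, then $s_\varepsilon(f)\to s_\mu(f)$.*

(iii) *We have $\eta\ge0$, and*
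$$\limsup_{\varepsilon\to0}\ \sup_{\|f\|,\|f\|_-\le1}\big(|m_\varepsilon(f)-m_\mu(f)|+|s_\varepsilon(f)-s_\mu(f)|\big)\le10\sqrt\eta .$$

*Proof.* (i) Apply (4) to $tf$, $t\in\mathbb R$. By Lévy's continuity theorem, the spectral measure of $\varphi(f)$ in $\Psi_\varepsilon$ converges weakly to the law of $2\operatorname{Re}\langle f,z\rangle$ under $\mu$. The second moments are bounded, by (2) and (3). Hence the means converge, and the second moments are lower semicontinuous.

(ii) Write $\varphi=\varphi(f)$ and $a=a(f)$, and let $M\ge1$. Removing a photon lowers the energy, so $a$ preserves the range of $1_{T\le M}$. For $\Theta$ in this range, (2) and $a\varphi=\varphi a+\varepsilon\|f\|^2$ give
$$\|\varphi^2\Theta\|\le2\|\varphi a\Theta\|+2\|f\|^2\|\Theta\|+\|f\|\|\varphi\Theta\|\le C_{M,f}\|\Theta\|.$$
This holds first for vectors with finitely many photons, and then by closure. Splitting $\Psi_\varepsilon$ at $T=M$, we get
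$$\|1_{|\varphi|>L}\,\varphi\Psi_\varepsilon\|\le L^{-1}\|\varphi^21_{T\le M}\Psi_\varepsilon\|+\|\varphi1_{T>M}\Psi_\varepsilon\|\le \frac{C_{M,f}}L+C_fM^{(1-\delta)/2}.$$
Let $L\to\infty$ and then $M\to\infty$. This proves uniform integrability of $\varphi^2$, so the second moments converge.

(iii) Choose an orthonormal basis $(e_k)$ of $\mathfrak h_-$ inside the dense subspace $\mathfrak k$. Let $Y$ be the span of finitely many $e_k$, and let $P$ be the $\mathfrak h_-$-orthogonal projection onto $Y$. Summing over these $k$, put
$$c_\varepsilon^Y=\sum\|a(e_k)\Psi_\varepsilon\|^2\le c_\varepsilon,\qquad c_\mu^Y=\sum\int|\langle e_k,z\rangle|^2d\mu .$$
In the real basis $e_k,ie_k$, the real quadratic forms $s_\varepsilon^2$ and $s_\mu^2$ on $Y$ have traces
$$4c_\varepsilon^Y+2\varepsilon\sum\|e_k\|^2\qquad\text{and}\qquad4c_\mu^Y .$$
By (i), $\liminf c_\varepsilon^Y\ge c_\mu^Y$. As $Y$ increases, $c_\mu^Y\uparrow c_\mu$. Hence $\eta\ge0$, and $\theta:=\limsup c_\varepsilon-c_\mu^Y$ decreases to $\eta$.

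Fix $Y$. All $o(1)$ terms below are uniform over $\|f\|,\|f\|_-\le1$. On the finite-dimensional space $Y$, every limit point of $s_\varepsilon^2-s_\mu^2$ is nonnegative, by (i), and has trace at most $4\theta$. So its norm is at most $4\theta$. Thus
$$|s_\varepsilon(Pf)-s_\mu(Pf)|\le2\sqrt\theta+o(1),\qquad m_\varepsilon(Pf)-m_\mu(Pf)=o(1).$$
The remainder $f'=f-Pf$ is $\mathfrak h_-$-orthogonal to $Y$, with $\|f'\|_-\le1$ and $\|f'\|\le C_Y$. By (1), (2) and Bessel's inequality,
$$s_\varepsilon(f')\le2(c_\varepsilon-c_\varepsilon^Y)^{1/2}+C_Y\sqrt\varepsilon\le2\sqrt\theta+o(1),$$
$$s_\mu(f')\le2(c_\mu-c_\mu^Y)^{1/2}\le2\sqrt\theta .$$
Each $s_\bullet$ is a seminorm, and $m_\bullet$ is real-linear with $|m_\bullet|\le s_\bullet$. The expression in (iii) is therefore at most $10\sqrt\theta$. Now let $Y$ increase. ∎

**Proof of Theorem A.** (a) By (2), (3) and Lemma (i), the coefficients $A_\bullet,B_\bullet,S_\bullet$ are uniformly bounded. So $\mathcal H_\bullet-h$ is infinitesimally form-bounded relative to $h$, uniformly in $\varepsilon$. For large $\xi$, the forms $\mathcal H_\bullet+\xi$ are thus uniformly equivalent to $\|\cdot\|_{\mathcal D_0}^2$. They are closed, and the resolvents $R_\bullet=(\mathcal H_\bullet+\xi)^{-1}$ are uniformly bounded from $L^2$ to $\mathcal D_0$.

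In the Coulomb gauge $\operatorname{div}A_\bullet=0$, because $m_\bullet$ is bounded and real-linear on $\mathfrak k$. Then $\mathcal H_\bullet-h=-2A_\bullet\cdot p+S_\bullet-\sigma\cdot B_\bullet$ maps $\mathcal D_0$ into $L^2$. Hence the operator domains agree.

For the other parts, put
$$F_\varepsilon=|A_\varepsilon-A_\mu|+|B_\varepsilon-B_\mu|+|S_\varepsilon-S_\mu|.$$
For unit vectors $\phi,\psi$, let $u=R_\varepsilon\phi$ and $v=R_\mu\psi$. Both lie in a fixed ball of $\mathcal D_0$. The resolvent identity gives
$$|\langle\phi,(R_\varepsilon-R_\mu)\psi\rangle|=|(\mathcal H_\mu-\mathcal H_\varepsilon)(u,v)|\le C\int F_\varepsilon\big(|\nabla u||v|+|u||\nabla v|+|u||v|\big). \tag{5}$$

(b) The right side of (5) is at most $C\|F_\varepsilon\|_\infty$. Apply Lemma (iii).

(c) By Lemma (i) and (ii), $F_\varepsilon\to0$ boundedly a.e. So $F_\varepsilon\to0$ strongly as a multiplication operator. For fixed $\psi$, (5) gives
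$$\|(R_\varepsilon-R_\mu)\psi\|\le C\big(\|F_\varepsilon v\|+\|F_\varepsilon\nabla v\|\big)\to0 .$$
If $h$ has compact resolvent, then $u$ and $v$ lie in a fixed compact subset of $L^2$, on which strong convergence is uniform. The right side of (5) is at most $C(\|F_\varepsilon u\|+\|F_\varepsilon v\|)$, so $\|R_\varepsilon-R_\mu\|\to0$.

(d) Pass to a subsequence with $S_\varepsilon\to S_\mu+Z$ weak-$*$ in $L^\infty$. Lemma (i) and Fatou's lemma give $Z\ge0$. Repeat the proof of (c) for $\mathcal H_\mu+Z$, leaving the $S$ term out of $F_\varepsilon$.

The extra term in (5) is $\int(S_\varepsilon-S_\mu-Z)\,\bar u\cdot v$. In both cases of (c), the products $\bar u\cdot v$ lie in a compact subset of $L^1$. For fixed $v$, this follows from Rellich's theorem on balls and the smallness of the tail of $v$. Bounded weak-$*$ convergence is uniform on compact subsets of $L^1$, so the extra term tends to zero uniformly. ∎

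## 4. The corrections are necessary

Take the standard model: $\Omega=\Lambda^N$ with $\Lambda\subset\mathbb R^3$, $\omega=|k|$, $b=0$, and let particle $i$ have the vector coupling
$$\boldsymbol\lambda(x_i)(k,\gamma)=|k|^{-1/2}e^{-|k|^2/2}e^{-ik\cdot x_i}\,\mathbf e_\gamma(k),$$
where $\mathbf e_1,\mathbf e_2$ are the polarization vectors. This satisfies all the assumptions of [1].

Fix a unit vector $g\in\mathfrak h$, compactly supported in $k\neq0$, such that the bounded continuous function $w(x_i)=2|\langle\boldsymbol\lambda(x_i),g\rangle|^2$ is not identically zero. For $y\in\mathbb R^3$, put
$$g_y=e^{-ik\cdot y}g,\qquad W_y(x)=\sum_iw(x_i-y).$$
In the $l$-photon state $g_y^{\otimes l}$, the field $\varphi(f)$ has mean zero and
$$\|\varphi(f)g_y^{\otimes l}\|^2=2\varepsilon l\,|\langle f,g_y\rangle|^2+\varepsilon\|f\|^2. \tag{6}$$
In both examples, $l=\lceil1/\varepsilon\rceil\ge2$.

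**Example 1: radiation escaping to infinity.** Let $\Psi_\varepsilon=g_{y_\varepsilon}^{\otimes l}$ with $|y_\varepsilon|\to\infty$. Then (3) holds for every $\delta$. By (6) and the Riemann–Lebesgue lemma, $\varphi(f)\Psi_\varepsilon\to0$ for every $f\in\mathfrak h$. So $\mu$ is the point mass at $0$, and $\mathcal H_\mu=h$. On the other hand,
$$\mathcal H_\varepsilon=h+W_{y_\varepsilon}+O(\varepsilon),$$
with the error measured in operator norm. For $N=1$, $\Lambda=\mathbb R^3$ and $V=0$, translation invariance gives
$$\|R_\varepsilon-R_\mu\|\to\|(-\Delta+W_0+\xi)^{-1}-(-\Delta+\xi)^{-1}\|>0 .$$
This contradicts [1, Theorem 1.1]. The last step of the proof there needs the tails of $R_\mu\psi$ to be small uniformly over unit vectors $\psi$, which fails here.

In fact, for any $N$, $\Lambda$ and $V$, *norm resolvent convergence for all these families forces $h$ to have compact resolvent.* So in this model the condition in Theorem A(c) is necessary as well as sufficient.

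To see this, let $R=(h+\xi)^{-1}$ and $X_y=R^{1/2}W_yR^{1/2}$. Then
$$R-(h+W_y+\xi)^{-1}=R^{1/2}X_y(1+X_y)^{-1}R^{1/2}\ge c\,RW_yR .$$
If the left side tends to zero in norm as $|y|\to\infty$, so does $W_y^{1/2}R$. Hence $\|W_y^{1/2}R^{1/2}\|^2=\|W_y^{1/2}RW_y^{1/2}\|\to0$, that is,
$$\int W_y|u|^2\le o(1)\,\|u\|_{\mathcal D_0}^2 .$$
Apply this to $\chi(x_i-y)u$, where $0\ne\chi\in C_c^\infty(\{w>0\})$, and integrate over $|y|>L$. This gives $\int_{|x_i|>L+C}|u|^2\le o(1)\|u\|_{\mathcal D_0}^2$ as $L\to\infty$, for each $i$. By Rellich's theorem, $\mathcal D_0$ embeds compactly in $L^2$.

**Example 2: the endpoint $\delta=1$.** Let
$$\Psi_\varepsilon=\sqrt{1-1/l}\;\mathrm{vac}+l^{-1/2}g^{\otimes l^2}.$$
Then (3) holds with $\delta=1$. Since $\Psi_\varepsilon$ tends to the vacuum in norm, $\mu$ is again the point mass at $0$. As $l^2\ge4$, there are no cross terms in $m_\varepsilon$ or $s_\varepsilon^2$. So (6) gives
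$$\mathcal H_\varepsilon=h+W_0+O(\varepsilon).$$
Even strong resolvent convergence to $\mathcal H_\mu=h$ fails, for example when $N=1$, $\Lambda=\mathbb R^3$ and $V=|x|^2$. Thus the potential $Z$ in Theorem A(d) does occur.

In both examples $c_\varepsilon\to\|g\|_+^2>0=c_\mu$, contrary to [1, Corollary A.5].

**The operator domain.** In [1] the domain is stated to be $D(-\Delta_D+V_+)$. This equals $D(h)$ if $U$ is operator-bounded relative to $-\Delta_D+V_+$ with bound less than one. It does not in general. For $V=U=-|x|^{-3/2}$ on $\mathbb R^3$, no test function with $u(0)\ne0$ lies in $D(h)$.

## 5. Proof of Theorem B

Write $q=q_\varepsilon$, $D_j=p_j-\varphi(\lambda_j)$ and $G=(\lambda_1,\dots,\lambda_n,b_1,\dots,b_n)$. Norms of expressions containing $G$ include the Euclidean sum over these $2n$ components.

### Step 0. A priori bounds and the upper bound

For $\Psi\in\mathcal D$, the pointwise norm $|\Psi|$ belongs to $H^1_0(\Omega)$. Since $\varphi$ is symmetric, $|\Psi|\,\partial_j|\Psi|=\operatorname{Re}\langle\Psi,iD_j\Psi\rangle$ pointwise. This is the diamagnetic inequality $|\partial_j|\Psi||\le|D_j\Psi|$. It implies
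$$|\langle\Psi,U\Psi\rangle|\le\alpha\sum_j\|D_j\Psi\|^2+C\|\Psi\|^2 .$$
By (2), the spin term is at most $\frac12\|T^{1/2}\Psi\|^2+C\|\Psi\|^2$ in modulus, and $\|(p_j-D_j)\Psi\|\le C\|(T+1)^{1/2}\Psi\|$. Therefore
$$c\|\Psi\|_{\mathcal D}^2-C\|\Psi\|^2\le q[\Psi]\le C\|\Psi\|_{\mathcal D}^2 . \tag{7}$$
In particular $q$ is closed, and $E_\varepsilon\ge-C$ is the bottom of the spectrum of the associated operator.

Let $q^{G'}$ be the same form with couplings $G'$ in place of $G$. Expanding the squares gives
$$|q^{G'}[\Psi]-q[\Psi]|\le C\big(\rho\|\Psi\|_{\mathcal D}+\rho^2\big),\qquad \rho=\|\varphi(G'-G)\Psi\|. \tag{8}$$

Let $\Xi_z$ be the normalized coherent vector with $a(f)\Xi_z=\langle f,z\rangle\Xi_z$. For $z\in\mathfrak h\cap\mathfrak h_+$,
$$q[u\otimes\Xi_z]=\mathcal E_z[u]+\varepsilon\sum_j\int\|\lambda_j\|^2|u|^2 .$$
Such $z$ are dense in $\mathfrak h_+$, and $\mathcal E_z[u]$ is continuous in $z$. Hence $E_\varepsilon\le E_{\rm cl}+C\varepsilon$, and $E_{\rm cl}$ is finite.

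For the lower bound, set
$$\ell=\lfloor\varepsilon^{-1/(3n+8)}\rfloor,\qquad r=\ell^{-2}.$$
Then $\varepsilon\le\varepsilon\ell^{3n+4}\le r^2$ and $r\le4\varepsilon^{2/(3n+8)}$. It suffices to prove $E_{\rm cl}\le E_\varepsilon+Cr$.

### Step 1. Localize in position and field energy

Choose a unit vector $\Psi\in\mathcal D$ with $q[\Psi]\le E_\varepsilon+r$. By (7) and the upper bound, $\|\Psi\|_{\mathcal D}\le C$.

Fix real, smooth, $L^2$-normalized functions $\chi_1$ and $\chi_0$, supported in the unit cube of $\mathbb R^n$ and the unit interval respectively. Put
$$\chi(x,x_0)=\ell^{-n/2}\chi_1(x/\ell)\chi_0(x_0),\qquad \Psi_{y,y_0}=\chi(x-y,T-y_0)\Psi .$$
Then $\int\|\Psi_{y,y_0}\|^2dy\,dy_0=1$. As a $\mathcal D$-valued function, $\Psi_{y,y_0}$ is the Fourier transform of $\hat\chi(\kappa,t)e^{i\kappa\cdot x}e^{itT}\Psi$. Since $q$ is a bounded form on $\mathcal D$, Plancherel's theorem gives
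$$\int q[\Psi_{y,y_0}]\,dy\,dy_0=\int|\hat\chi|^2\,q[e^{i\kappa\cdot x}e^{itT}\Psi]\,d\kappa\,dt=\int|\hat\chi|^2\big(q[e^{itT}\Psi]+|\kappa|^2\big)\,d\kappa\,dt .$$
The term linear in $\kappa$ drops out because $|\hat\chi|^2$ is even in $\kappa$. This is a form of the IMS localization formula. The term $|\kappa|^2$ contributes $C\ell^{-2}=Cr$.

Next, $q[e^{itT}\Psi]=q^{G'}[\Psi]$ with $G'=e^{-i\varepsilon t\omega}G$. From $|e^{is}-1|^2\le2|s|$ we get $\|G'-G\|_-^2\le2\varepsilon|t|\,\|G\|^2$ pointwise in $x$. So (2) and (8) give
$$q[e^{itT}\Psi]\le q[\Psi]+C\sqrt\varepsilon\,(1+|t|).$$
Thus $\int q[\Psi_{y,y_0}]\,dy\,dy_0\le E_\varepsilon+Cr$. After normalization, some nonzero $\Psi_{y,y_0}$ therefore gives a unit vector $\Phi$ with
$$q[\Phi]\le E_\varepsilon+Cr. \tag{9}$$

This vector is supported in a cube $Q$ of side $\ell$, and $\|\Phi\|_{\mathcal D}\le C$ by (7). Its spectral support for $T$ lies in an interval of length one, and $\langle\Phi,T\Phi\rangle\le C$. Hence
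$$\Phi=1_{T\le M}\Phi,\qquad\text{with $M$ independent of }\varepsilon .$$

### Step 2. Keep finitely many modes

Extend $\Phi$ and $G$ by zero outside $\Omega$. Take the Schmidt decomposition of $G|_Q$ in $L^2(Q;\mathbb C^{2n})\otimes\mathfrak h_-$:
$$G(x)=\sum_k\beta_kv_k(x)e_k,\qquad\beta_k>0,$$
with $(v_k)$ and $(e_k)$ orthonormal in their respective spaces. Since $\beta_ke_k=\int_Q\bar v_k\cdot G$, each $e_k$ lies in $\mathfrak k$. Bessel's inequality for $(v_k)$ gives
$$\sum_k\beta_k^2\|e_k\|^2\le\int_Q\|G\|^2\le C\ell^n .$$
Let $I$ be the finite set of $k$ with $\beta_k^2>r^{n+2}$. Let $Y=\operatorname{span}\{e_k:k\in I\}$, and let $P$ be the $\mathfrak h_-$-orthogonal projection onto $Y$. Then
$$\tau:=\sum_{k\in I}\|e_k\|^2\le C\ell^{3n+4},\qquad \varepsilon\tau\le Cr^2,\qquad\|Pf\|\le\sqrt\tau\,\|f\|_- . \tag{10}$$

Cut $Q$ into $\ell^{3n}$ cubes of side $r$. Let $\Phi_i$ be the mean of $\Phi$ on the $i$-th cube, and let $\bar\Phi$ be the resulting step function. Poincaré's inequality gives $\|\Phi-\bar\Phi\|\le Cr$. Averaging preserves the condition $T\le M$, so (2) gives
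$$\|a(G-PG)(\Phi-\bar\Phi)\|\le C\sqrt M\,\|\Phi-\bar\Phi\|\le Cr .$$
For $\bar\Phi$, enlarge each small cube to $Q$ and use (1):
$$\begin{aligned}\|a(G-PG)\bar\Phi\|^2&\le\sum_i\int_Q\|a(G(x)-PG(x))\Phi_i\|^2dx=\sum_i\sum_{k\notin I}\beta_k^2\|a(e_k)\Phi_i\|^2\\&\le r^{n+2}M\sum_i\|\Phi_i\|^2=Mr^2\|\bar\Phi\|^2\le Mr^2 .\end{aligned}$$
By (2) and (10), it follows that $\|\varphi(G-PG)\Phi\|\le Cr+C\sqrt{\varepsilon(1+\tau)}\le Cr$. So (8) and (9) give
$$q^{PG}[\Phi]\le E_\varepsilon+Cr. \tag{11}$$

### Step 3. Use coherent states for these modes

Regard $Y$ as a subspace of $\mathfrak h$, so that $\mathcal F=\mathcal F(Y)\otimes\mathcal F(Y^\perp)$. Let $d\zeta$ be Lebesgue measure on $Y$ divided by $(\pi\varepsilon)^{|I|}$, and let $\Pi_\zeta=|\Xi_\zeta\rangle\langle\Xi_\zeta|$ on $\mathcal F(Y)$. The standard resolution of the identity is $\int\Pi_\zeta\,d\zeta=1$.

Multiply it on the left by annihilation operators and on the right by creation operators. For $f\in Y$, this gives the form identities
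$$\int2\operatorname{Re}\langle f,\zeta\rangle\,\Pi_\zeta\,d\zeta=\varphi(f),\qquad\int(2\operatorname{Re}\langle f,\zeta\rangle)^2\,\Pi_\zeta\,d\zeta=\varphi(f)^2+\varepsilon\|f\|^2,$$
$$\int|\langle f,\zeta\rangle|^2\,\Pi_\zeta\,d\zeta=a^*(f)a(f)+\varepsilon\|f\|^2 .$$
They hold on vectors with finite expected photon number in $Y$. By (1), $\Phi$ is such a vector.

Define
$$\Phi^\zeta=(\langle\Xi_\zeta|\otimes1)\Phi\in\mathcal D_0\otimes\mathcal F(Y^\perp),\qquad z(\zeta)=\sum_{k\in I}\langle e_k,\zeta\rangle\,\omega^{-1}e_k\in\mathfrak h_+ .$$
For every $f\in\mathfrak k$,
$$\langle f,z(\zeta)\rangle=\langle Pf,\zeta\rangle,\qquad\|z(\zeta)\|_+^2=\sum_{k\in I}|\langle e_k,\zeta\rangle|^2 .$$
The inequality $\mathcal E_z[u]\ge E_{\rm cl}\|u\|^2$ extends to $\mathcal F(Y^\perp)$-valued $u$ by expanding in an orthonormal basis. Apply it to $\Phi^\zeta$ and integrate, using the identities above:
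$$\begin{aligned}E_{\rm cl}\le\int\mathcal E_{z(\zeta)}[\Phi^\zeta]\,d\zeta={}&q^{PG}[\Phi]+\Big(\sum_{k\in I}\|a(e_k)\Phi\|^2-\|T^{1/2}\Phi\|^2\Big)\\&+\varepsilon\tau+\varepsilon\sum_j\int\|P\lambda_j\|^2|\Phi|^2 .\end{aligned}$$
The bracket is nonpositive by (1). The last two terms are at most $Cr^2$ by (10). With (11), we obtain $E_{\rm cl}\le E_\varepsilon+Cr$. ∎
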